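\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.35cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem,xcolor,thmtools}
\usepackage[colorlinks=true,citecolor=teal,linkcolor=blue]{hyperref}
\usepackage[nameinlink,capitalise,noabbrev]{cleveref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Definition,sibling=theorem]{definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\EP}{Erd\H{o}s-P\'{o}sa}
\newcommand{\defn}[1]{{\color{red!60!black}\emph{#1}}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1:}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\comp}{comp}
\let\le\leqslant
\let\ge\geqslant

\title{A short proof of the coarse \EP\ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

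\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the coarse \EP\ theorem of
Albrechtsen, Bonamy, Bourneuf, and Davies. If a finite or infinite graph $G$
excludes $k\cdot K_3$ as a $q$-fat minor, then $\Oh(k\log k)$ balls of radius
$1000q$ meet all $q$-fat models of $K_3$ in $G$. Moreover, $G$ is
$2000q$-quasi-isometric to a graph with a feedback vertex set of size
$\Oh(k\log k)$.

The proof is a single ear-adding argument in which fatness is certified by a
parity count. The \EP\ theorem for far-apart cycles, an ingredient of the
original proof, comes out as a corollary.
\end{abstract}

\section{A Short Cut to Mushrooms}\label{sec:intro}

Disjoint cycles are the obvious obstacle to turning a graph into a forest by
deleting few vertices. Erd\H{o}s and P\'osa~\cite{EP} showed that they are
essentially the only one: in the absence of $k$ disjoint cycles, it suffices to
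delete $\Oh(k\log k)$ vertices, and this order of growth is optimal.

Coarse graph theory asks which theorems of this kind survive when `disjoint' is
replaced by `far apart', vertices by balls, and minors by \emph{fat minors}
(defined in \cref{subsec:fat}). The coarse counterparts of forests are
described by Manning's theorem~\cite{Manning,GP}, according to which a graph
without a fat $K_3$ minor is quasi-isometric to a forest. Georgakopoulos and
Papasoglu~\cite[Conjecture~9.7]{GP} conjectured a coarse counterpart of the
\EP\ theorem. It was recently established by Albrechtsen, Bonamy, Bourneuf, and
Davies~\cite[Theorems~1.1 and~1.2]{ABBD} in the following two forms, both valid
for infinite graphs. We state them with the constants given by our proof.

\begin{theorem}\label{thm:qi}
There is a function $f\in\Oh(k\log k)$ such that, for all $q,k\in\N$, every
graph without a $q$-fat model of $k\cdot K_3$ is $2000q$-quasi-isometric to a
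graph that can be made a forest by deleting at most $f(k)$ vertices.
\end{theorem}

\begin{theorem}\label{thm:hit}
There is a function $f\in\Oh(k\log k)$ such that, for all $q,k\in\N$, every
graph $G$ without a $q$-fat model of $k\cdot K_3$ has a set $X$ of at most
$f(k)$ vertices for which $B_G(X,1000q)$ meets every $q$-fat model of $K_3$
in~$G$.
\end{theorem}

The purpose of this paper is to prove both theorems from first principles. We
also recover the more general statement \cite[Theorem~9.1]{ABBD}, from which
the results of \cite{ABBD} on long cycles and long induced cycles are derived;
see \cref{thm:general}.
\medskip

Earlier work concerned cycles that are far apart but need not be fat. Ahn,
Gollin, Huynh, and Kwon~\cite{AGHK} treated pairwise non-adjacent cycles, and
two cycles at any given distance. Dujmovi\'c, Joret, Micek, and
Morin~\cite{DJMM} treated any number of cycles at any given distance, and
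Chudnovsky et al.~\cite{CDJKMMS} brought the number of balls down to
$\Oh(k\log k)$.

The proof in \cite{ABBD}, which is the only previous proof of
\cref{thm:qi,thm:hit} that we know of, is a reduction to this far-apart
theorem. It constructs tree-decompositions around a family of special cycles,
decomposes the remainder with the help of the structure theorem for graphs with
no fat $K_4$ minor~\cite{AJKW}, and glues the pieces into a decomposition over
a graph whose short cycles can be hit by few vertices. Our proof needs neither
the far-apart theorem nor the $K_4$ theorem, and it has no local decompositions
to construct or glue. Instead we find the fat cycles directly, in a frame built
one ear at a time.

\paragraph{Where the ideas come from.}
The frame method is due to Simonovits~\cite{Simonovits}. Frames whose ears
attach far from one another appear in \cite{AGHK}, and fat frames in the coarse
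Gallai theorem of Distel et al.~\cite{DGHLM}. From \cite{ABBD} we take the idea
of first removing the fat cycles of small radius, the replacement of a cycle by
a sequence of geodesic jumps, the use of an isolated geodesic segment as a
witness of fatness, and the final step using subtrees of a forest. Closing up a
shortest possible subpath of a cycle by a short path is a device from
\cite{DJMM,CDJKMMS}. \Cref{lem:bottleneck} is a form of Manning's bottleneck
property~\cite{Manning}, which Fujiwara and Whyte~\cite{FW} derived from a
homological hypothesis, and our gates are close in spirit to Carmesin's local
separators~\cite{Carmesin}. \Cref{sec:forest} uses the layering partition of
\cite{BCD}; see also \cite{CDNRV,GP}. What we add is a parity invariant that
makes every cycle of the frame yield a fat cycle, and the observation that the
frame may be allowed to come close to itself in linearly many places.

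\paragraph{How this paper is organised.}
\Cref{sec:prelim} fixes notation and \cref{sec:sketch} outlines the argument.
The proof occupies \cref{sec:gates,sec:ring,sec:ears,sec:forest,sec:final}, and
\cref{sec:discussion} has some closing remarks.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and may be infinite. Multigraphs are finite and may have
loops and parallel edges, which form cycles of length one and two. We write
$\N=\{1,2,\dots\}$ and take logarithms to base~$2$. From now on, we fix a graph
$G$ and $q\in\N$, and set
\[
  D\coloneqq 20q.
\]
All constants hidden in the $\Oh$-notation are absolute.

\subsection{Distance, walks and cycle rank}

We write \defn{$d_G$} for distance in $G$, and \defn{$B_G(U,r)$} for the set of
vertices at distance at most $r$ from~$U$. Walks and subgraphs stand for their
vertex sets in this notation, and the distance to the empty set is infinite. A
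\defn{geodesic} is a shortest path in $G$ between its ends. If $P$ and $Q$ are
walks with the same ends, then \defn{$P+Q$} is the closed walk that follows $P$
and returns along~$Q$.

The \defn{cycle rank} of a multigraph $F$ with $\comp(F)$ components is
$\rk(F)\coloneqq|E(F)|-|V(F)|+\comp(F)$. Deleting an edge lowers it by one if
the edge lies on a cycle, and leaves it unchanged otherwise. A set
$A\subseteq E(F)$ is \defn{even} if all degrees in $(V(F),A)$ are even. The
symmetric difference of even sets is even.

\subsection{Fat minors}\label{subsec:fat}

A \defn{model} of a graph $J$ in $G$ consists of disjoint connected
\defn{branch sets} $V_x\subseteq V(G)$ for $x\in V(J)$, and internally disjoint
\defn{branch paths} $E_{xy}$ for $xy\in E(J)$, where $E_{xy}$ joins $V_x$ to
$V_y$ and avoids the other branch sets. It is \defn{$q$-fat} if any two of
these sets and paths are at distance at least $q$ in $G$, except for the pairs
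of the form $V_x,E_{xy}$.

A cycle is \defn{$q$-fat} if it is the concatenation of six paths such that any
two that are not cyclically consecutive are at distance at least $q$ in $G$.
Using these paths alternately as branch sets and branch paths gives a $q$-fat
model of $K_3$. Hence $k$ such cycles, pairwise at distance at least $q$, give
a $q$-fat model of $k\cdot K_3$, the disjoint union of $k$ triangles. All our
fat cycles come from the following lemma.

\begin{lemma}\label{lem:fat}
Let $P$ be a geodesic and let $Q$ be a walk with the same ends. If some vertex
$m$ of $P$ satisfies $d_G(m,Q)\ge 3q$, then $P\cup Q$ contains a $q$-fat cycle.
\end{lemma}

\begin{proof}
Index the vertices $v_i$ of $P$ by consecutive integers so that $v_0=m$. As the
ends of $P$ lie on $Q$, the subpath $P'=v_{-3q}\dots v_{3q}$ exists. The union
of $Q$ with the rest of $P$ contains a $v_{3q}$--$v_{-3q}$ path $R$ with
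$d_G(m,R)\ge 3q$, and $P'\cup R$ is a cycle. Cut $P'$ into five paths at
$v_{\pm q}$ and $v_{\pm 2q}$. Non-consecutive ones are at distance at least $q$
because $P$ is a geodesic. The middle three lie in $B_G(m,2q)$, so they are at
distance at least $q$ from~$R$.
\end{proof}

\subsection{Quasi-isometries and partitions}

For $\lambda\ge1$, the graph $G$ is \defn{$\lambda$-quasi-isometric} to a graph
$H$ if there is a map $\phi\colon V(G)\to V(H)$ such that every vertex of $H$
is within distance $\lambda$ of the image of $\phi$, and
\[
 \lambda^{-1}d_G(u,v)-\lambda\le d_H(\phi(u),\phi(v))\le\lambda\,d_G(u,v)+\lambda
 \qquad\text{for all }u,v\in V(G).
\]
The \defn{quotient} of a graph by a partition of its vertex set has the parts
as vertices, two distinct parts being adjacent if some edge joins them.

\begin{lemma}\label{lem:quotient}
If $H$ is the quotient of $G$ by a partition whose parts have diameter at most
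$\Delta$ in $G$, then $G$ is $(\Delta+1)$-quasi-isometric to $H$.
\end{lemma}

\begin{proof}
Let $\phi$ send each vertex to its part. Then $\phi$ is surjective, and
$h\coloneqq d_H(\phi(u),\phi(v))$ satisfies
$h\le d_G(u,v)\le(\Delta+1)h+\Delta$.
\end{proof}

\section{Proof sketch and overview}\label{sec:sketch}

Fatness is easily destroyed when cycles are cut up and recombined, so we work
with a linear substitute. We define edge sets of bounded diameter called
\emph{gates}, and call a closed walk \emph{essential} if it passes through some
gate an odd number of times. Near every essential closed walk there is a fat
cycle. The main task is to hit all essential closed walks with few balls.

To do so, we grow a multigraph $F$, the \emph{frame}, whose edges are walks in
$G$, together with a set $X$ of marked vertices. Every cycle of $F$ is detected
by a gate at a marked vertex. An essential cycle $C$ far from $X$ avoids all
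these gates but is detected by another one, so it is independent of the cycles
of $F$. It follows that, after straightening $C$, we can add some piece of it
to $F$ as a new ear.

Each ear consists of well-separated geodesics and at most three exceptional
edges of bounded length. We make no attempt to keep the exceptional edges away
from the existing frame. We simply mark them, so that later ears avoid them.
After $n$ ears, the frame has cycle rank at least $n/2$ and comes close to
itself in only $\Oh(n)$ places. A greedy argument then finds $\Omega(n/\log n)$
far-apart cycles in it. So the process stops with $n\in\Oh(k\log k)$.
\medskip

[\cref{sec:gates}]: We define gates and relate them to fat cycles.

[\cref{sec:ring}]: We straighten an essential cycle.

[\cref{sec:ears}]: We build the frame and obtain the hitting set $X$.

[\cref{sec:forest}]: We show that $G$ is coarsely a forest away from $X$.

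[\cref{sec:final}]: We deduce \cref{thm:qi,thm:hit}.

\section{The Gates of Moria (aka Detecting fatness by parity)}\label{sec:gates}

In this section we show that an essential closed walk yields a fat cycle, while
an inessential one behaves as it would in a quasi-tree.

\begin{definition}[Gate]
For $m\in V(G)$, let $A_m$ be the subgraph of $G$ induced by the vertices $v$
with $3q\le d_G(m,v)\le 9q$. For each component $K$ of $A_m$, the set of edges
between $K$ and $V(G)\setminus B_G(m,9q)$ is a \defn{gate at $m$}.
\end{definition}

For a gate $\Gamma$ and a walk $W$, let $\Gamma(W)\in\mathbb{Z}_2$ be the
parity of the number of times that $W$ traverses an edge of $\Gamma$. A closed
walk $W$ is \defn{essential} if $\Gamma(W)=1$ for some gate $\Gamma$, and
\defn{inessential} otherwise. The edges that a closed walk traverses an odd
number of times can be partitioned into cycles, so every essential closed walk
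contains an essential cycle.

\begin{lemma}\label{lem:essential}
If $W$ is an essential closed walk, then $B_G(W,9q)$ contains a $q$-fat cycle.
\end{lemma}

\begin{proof}
Let $\Gamma(W)=1$, where $\Gamma$ is the gate given by a component $K$ of
$A_m$. Reading $W$ cyclically, consider its subwalks of length at least two
that have their ends in $B_G(m,9q)$ and all inner vertices outside this ball.
Each traversal of $\Gamma$ is the first or last step of exactly one of them. So
one of them, say $R$, has one end $a$ in $K$ and its other end $b$ outside $K$.
Both $a$ and $b$ are at distance exactly $9q$ from~$m$.

Let $P_a$ and $P_b$ be geodesics from $a$ and $b$ to $m$, and let $m'$ be the
vertex of $P_a$ at distance $6q$ from $m$. Then $m'$ lies in $K$, and hence so
does every vertex at distance less than $3q$ from $m'$. No such vertex lies on
$P_b$, since $P_b\cap A_m$ is a path containing $b$. Nor does any lie on $R$,
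since $d_G(m,R)=9q$. Now apply \cref{lem:fat} to $P_a$, the walk $RP_b$ and the
vertex~$m'$.
\end{proof}

A vertex $m$ is \defn{clean} if no $q$-fat cycle of $G$ is contained in
$B_G(m,9q)$.

\begin{lemma}[Bottleneck lemma]\label{lem:bottleneck}
Let $P$ be a geodesic and let $Q$ be a walk with the same ends. If $P+Q$ is
inessential, then every clean vertex of $P$ lies in $B_G(Q,9q)$.
\end{lemma}

\begin{proof}
Suppose that $m\in V(P)$ is clean and that $Q$ avoids $B_G(m,9q)$. The ends of
$P$ lie outside this ball, so $P$ meets it in a subpath $P'$ whose ends $a,b$
are both at distance $9q$ from $m$. If $A_m$ contains an $a$--$b$ path, then
\cref{lem:fat}, applied to $P'$ and this path, shows that $m$ is not clean.
Otherwise, the gate given by the component of $a$ in $A_m$ contains exactly one
edge of $P$ and no edge of $Q$, so $P+Q$ is essential.
\end{proof}

\section{Forging the ring (aka Straightening a cycle)}\label{sec:ring}

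Next, we replace an essential cycle by a closed walk that stays away from
itself, except possibly along one short piece.

\begin{definition}[Ring]
A \defn{ring} on a cycle $C$ is a closed walk $S_1S_2\dots S_p$, with $p\ge2$,
such that:
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3em]
\item\label{R1} there are distinct $x_1,\dots,x_p\in V(C)$ such that each $S_i$
is a walk of length at most $8D$ from $x_i$ to $x_{i+1}$, with indices
modulo~$p$;
\item\label{R2} $d_G(S_i,S_j)\ge 3D$ whenever $i\ge1$ and $i+2\le j\le p-1$.
\end{enumerate}
\end{definition}

\begin{lemma}[Ring lemma]\label{lem:ring}
If $C$ is an essential cycle and all vertices of $B_G(C,4D)$ are clean, then
there is an essential ring on $C$.
\end{lemma}

\begin{proof}
Choose a subpath $Q=v_0\dots v_t$ of $C$ and a $v_t$--$v_0$ geodesic $P$ of
length at most $7D$ such that $P+Q$ is essential and, subject to this, $t$ is
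minimum. Such a pair exists, since $P$ may be an edge of $C$ and $Q$ the rest
of $C$. Note that $t\ge2$, and let $Q'\coloneqq v_0\dots v_{t-1}$.

\step{Definition of the ring}
Set $x_1\coloneqq v_0$. As long as $x_i\ne v_{t-1}$, let $x_{i+1}$ be the last
vertex of $Q'$ in $B_G(x_i,7D)$. It comes after $x_i$ on $Q'$, so we eventually
reach $x_p=v_{t-1}$. For $i<p$, let $S_i$ be an $x_i$--$x_{i+1}$ geodesic and
let $Q_i$ be the subpath of $Q'$ with the same ends. Let $S_p$ be the edge
$v_{t-1}v_t$ followed by $P$. Then \ref{R1} holds.

By the minimality of $t$, the closed walk $S_i+Q_i$ is inessential for every
$i<p$. Thus $\Gamma(S_1\dots S_p)=\Gamma(P+Q)$ for every gate $\Gamma$, and
$S_1\dots S_p$ is essential.

\step{Verification of \ref{R2}}
For $h\le p-2$, all vertices of $Q'$ after $x_{h+1}$ are at distance more than
$7D$ from $x_h$. As $x_{h+1}$ is adjacent to one of them, it is at distance at
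least $7D$ from $x_h$. Given $i+2\le j\le p-1$, we use this for $h=i$ and
$h=i+1$ to see that $Q_j$ is at distance at least $7D$ from both ends of $S_i$.
Since $S_i$ has length at most $7D$, we get $d_G(S_i,Q_j)\ge 7D/2$. The
vertices of $S_j$ lie in $B_G(C,4D)$ and so are clean. Hence
$S_j\subseteq B_G(Q_j,9q)$ by \cref{lem:bottleneck}, and
$d_G(S_i,S_j)\ge 7D/2-9q\ge 3D$.
\end{proof}

\section{Oliphaunts (aka Growing many ears)}\label{sec:ears}

This section contains the main step of the proof.

\begin{theorem}\label{thm:essential}
There is a function $g\in\Oh(k\log k)$, independent of $G$ and $q$, with the
following property. If $G$ has no $k$ $q$-fat cycles pairwise at distance at
least $q$, then there is a set $X$ of at most $g(k)$ vertices such that
$B_G(X,900q)$ contains every vertex that is not clean and meets every essential
closed walk.
\end{theorem}

\subsection{Packing cycles in the presence of conflicts}

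The classical way to pack cycles is to remove a cycle of logarithmic length
again and again~\cite{EP,Simonovits}. This still works if linearly many pairs
of edges are incompatible. The girth bound in the first half of the proof is
well known; see \cite{BS}.

\begin{lemma}\label{lem:conflicts}
Let $c,k,r\in\N$ with $r\ge144c^2k\log(2cr)$. Let $F$ be a multigraph of cycle
rank $r$ with at most $cr$ edges, in which at most $cr$ unordered pairs of
edges are said to \defn{conflict}. Then $F$ has $k$ edge-disjoint cycles such
that no edge of one conflicts with an edge of another.
\end{lemma}

\begin{proof}
We first show that every subgraph of cycle rank at least $r/2$ has a cycle of
length at most $\ell\coloneqq4c\log(2cr)$. Inside such a subgraph, choose a
minimal subgraph $F'$ with $0<|E(F')|\le2c\rk(F')$. It has minimum degree at
least two. Call a path of $F'$ a \emph{thread} if all its inner vertices have
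degree two, and a cycle of $F'$ a \emph{thread} if all but at most one of its
vertices do. Deleting the edges of a thread lowers the cycle rank by at most
one. If the thread had more than $2c$ edges, the remaining multigraph $F''$
would satisfy $|E(F'')|<2c\rk(F'')$, and in particular have an edge, contrary
to minimality. So all threads have at most $2c$ edges.

We are done if a component of $F'$ is a cycle. Otherwise, suppressing the
vertices of degree two gives a multigraph of minimum degree at least three on
at most $cr$ vertices. If its girth exceeds $2t$, then a ball of radius $t$ in
it has at least $2^t$ vertices. So its girth is at most $2\log(2cr)$, and that
of $F'$ is at most~$\ell$.

Now delete from $F$ all edges that are in more than $8c$ conflicts; there are
at most $r/4$ of them. Then, $k$ times in succession, select a cycle of length
at most $\ell$, and delete its edges and all edges that conflict with them.
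These $k$ rounds delete at most $9c\ell k\le r/4$ edges in total. So the cycle
rank never drops below $r/2$, and the required cycle exists in each round.
\end{proof}

\subsection{Frames}

We consider multigraphs $F$ with $V(F)\subseteq V(G)$ in which every edge is
labelled by a walk in $G$ between its ends. Lengths of edges, distances between
edges and the values $\Gamma(e)$ refer to these walks. For $A\subseteq E(F)$
and a gate $\Gamma$, let
$\Gamma(A)\coloneqq\sum_{e\in A}\Gamma(e)\in\mathbb{Z}_2$.

\begin{definition}[Frame]
A \defn{frame of order $n$} is a pair $(F,X)$, where $X\subseteq V(G)$ and $F$
is a multigraph as above, each of whose edges is either \defn{regular} or
\defn{special}, such that:
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
\item\label{F1} all vertices of $F$ have degree at least two,
$2\rk(F)-\comp(F)\ge n$, at most $3n$ edges are special, and $|X|\le4n$;
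\item\label{F2} the regular edges have length at most $8D$ and form a disjoint
union of paths in $F$, and any two without a common end are at distance at
least $3D$;
\item\label{F3} every special edge has length at most $30D$, meets $X$, and is
at distance less than $D$ from at most two other special edges;
\item\label{F4} for every nonempty even set $A\subseteq E(F)$, some gate
$\Gamma$ at a vertex of $X$ has $\Gamma(A)=1$.
\end{enumerate}
\end{definition}

The empty multigraph together with $X=\emptyset$ is a frame of order $0$.

\begin{lemma}[Ear lemma]\label{lem:ear}
Let $(F,X)$ be a frame of order $n$. If there is an essential ring on a cycle
$C$ with $d_G(C,X)>45D$, then there is a frame of order $n+1$.
\end{lemma}

\begin{proof}
Let $S_1\dots S_p$ be the ring, with $x_1,\dots,x_p$ as in \ref{R1}. Choose a
vertex $m$ and a gate $\Gamma^*$ at $m$ with $\Gamma^*(S_1\dots S_p)=1$.

\step{Attaching the ring to the frame}
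If $d_G(x_i,V(F))\le11D$, let $y_i$ be a vertex of $V(F)$ nearest to $x_i$;
otherwise let $y_i\coloneqq x_i$. Fix an $x_i$--$y_i$ geodesic $R_i$. For each
$i$, create a new edge $e_i$ from $y_i$ to $y_{i+1}$, labelled by the walk
along $R_i$, $S_i$ and $R_{i+1}$. This walk has length at most $30D$ and lies
in $B_G(C,11D)$, so
\begin{equation}\label{eq:far}
  d_G(e_i,X)>34D .
\end{equation}
The set $L\coloneqq\{e_1,\dots,e_p\}$ is even. Since each $R_i$ is used twice,
$\Gamma^*(L)=1$. On the other hand, \eqref{eq:far} gives $\Gamma(L)=0$ for
every gate $\Gamma$ at a vertex of $X$.

Cut the cyclic sequence $e_1,\dots,e_p$ at each $y_i$ that lies in $V(F)$. This
partitions $L$ into \defn{ears} $L_1,\dots,L_s$, where $L$ is the only ear if
no $y_i$ lies in $V(F)$. The $y_i$ outside $V(F)$ are distinct. So each ear is
a path that meets $F$ exactly in its two ends, or a cycle that meets $F$ in at
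most one vertex. In particular, an even set in the multigraph $F\cup L_j$
contains all of $L_j$ or none of it.

\step{Choice of the ear}
We claim that $(F\cup L_j,X\cup\{m\})$ satisfies \ref{F4} for some $j$.
Otherwise, for each $j$ there is a nonempty even set $A_j$ in $F\cup L_j$ on
which all gates at vertices of $X\cup\{m\}$ vanish. As $(F,X)$ satisfies
\ref{F4}, the set $A_j$ is not contained in $E(F)$, so it contains $L_j$.
Therefore
\[
  A\coloneqq L\mathbin{\triangle}A_1\mathbin{\triangle}\cdots\mathbin{\triangle}A_s
\]
is an even subset of $E(F)$, and $\Gamma(A)=\Gamma(L)$ for every gate $\Gamma$
at a vertex of $X\cup\{m\}$. Thus all gates at vertices of $X$ vanish on $A$,
while $A$ is nonempty because $\Gamma^*(A)=1$. This contradicts \ref{F4} and
proves the claim.

Fix such a $j$ and let $F'\coloneqq F\cup L_j$. Declare an edge $e_i\in L_j$
special if $i=p$ or if it has an end in $V(F)$, and regular otherwise. At most
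three new edges are special. Obtain $X'$ from $X$ by adding $m$ and one end of
each of them. Then $(F',X')$ satisfies \ref{F4}.

\step{The remaining properties}
\ref{F1}: The ear either forms a new component and raises the cycle rank by
one, or attaches to a single component and raises the cycle rank by one, or
joins two components and leaves the cycle rank unchanged. In each case
$2\rk-\comp$ increases. The other conditions are clear.

\ref{F2}: A new regular edge $e_i$ is labelled by $S_i$, where $i<p$, and its
ends $x_i,x_{i+1}$ are at distance more than $11D$ from $V(F)$. So the new
regular edges form disjoint paths that avoid $V(F)$, and \ref{R2} gives the
required distances among them. Every vertex on a regular edge is within
distance $4D$ of one of its ends. Hence a new and an old regular edge are at
distance more than $11D-8D=3D$.

\ref{F3}: The old special edges lie in $B_G(X,30D)$. By \eqref{eq:far}, they
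are at distance more than $D$ from the at most three new ones.
\end{proof}

\begin{lemma}\label{lem:order}
If $G$ has no $k$ $q$-fat cycles pairwise at distance at least $q$, then every
frame has order $\Oh(k\log k)$.
\end{lemma}

\begin{proof}
Let $(F,X)$ be a frame of order $n\ge1$, so that $r\coloneqq\rk(F)\ge n/2$. Let
$T$ be the set of ends of special edges; then $|T|\le6n$. By \ref{F1} and
\ref{F2}, the maximal paths of regular edges are disjoint and have their ends
in $T$. Cut them at the vertices of $T$ into subpaths, which we call
\emph{strands}. There are at most $|T|$ strands. Replacing each by a single
edge, labelled by the concatenation of its labels, gives a multigraph $F^*$ on
$T$ with cycle rank $r$ and at most $9n$ edges. Say that two edges of $F^*$
conflict if they are at distance less than $D$.

By \ref{F2}, conflicting strands have a common end, so at most $6n$ pairs of
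strands conflict. Now cut a special edge into at most $30$ walks of length at
most $D$. The regular edges at distance less than $D$ from one such walk are
pairwise at distance less than $3D$, so by \ref{F2} there are at most two of
them. Thus each special edge conflicts with at most $60$ strands and, by
\ref{F3}, with at most two special edges. Altogether there are at most
$6n+62\cdot3n\le400r$ conflicts.

Let $c\coloneqq400$ and suppose that $r\ge144c^2k\log(2cr)$. The $k$ cycles of
$F^*$ provided by \cref{lem:conflicts} trace out closed walks in $G$ that are
pairwise at distance at least $D=20q$. They are essential by \ref{F4}. So
\cref{lem:essential} yields $k$ $q$-fat cycles pairwise at distance at least
$20q-18q\ge q$, a contradiction. Hence $r<144c^2k\log(2cr)$, which implies
$n\le2r\in\Oh(k\log k)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:essential}]
There are no $k$ non-clean vertices pairwise at distance at least $D$, as the
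$q$-fat cycles in their balls of radius $9q$ would be pairwise at distance at
least $q$. So a greedy choice gives a set $Z$ of fewer than $k$ vertices such
that all vertices outside $B_G(Z,D)$ are clean. By \cref{lem:order}, there is a
frame $(F,Y)$ of maximum order, and $X\coloneqq Y\cup Z$ has size
$\Oh(k\log k)$.

Suppose that an essential closed walk avoids $B_G(X,900q)=B_G(X,45D)$. Then so
does an essential cycle $C$. All vertices of $B_G(C,4D)$ are clean, so by
\cref{lem:ring} there is an essential ring on $C$. Now \cref{lem:ear}
contradicts the choice of $(F,Y)$.
\end{proof}

\section{The forest-partition lemma}\label{sec:forest}

We now describe $G$ away from the set $X$. The following lemma plays the role
of \cite[Lemma~4.1]{ABBD}. Deleting balls may distort distances, but the
bottleneck lemma shows that thickening a component slightly repairs the short
ones, which are all we need.

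\begin{lemma}[Forest-partition lemma]\label{lem:forest}
Let $X\subseteq V(G)$ be such that $B_G(X,900q)$ contains every vertex that is
not clean and meets every essential closed walk. Then $G-B_G(X,950q)$ has a
partition into sets of diameter at most $135q$ in $G$ whose quotient is a
forest.
\end{lemma}

\begin{proof}
It suffices to partition a single component $S$ of $G-B_G(X,950q)$. Let
$w\coloneqq9q$. Since $B_G(S,5w)$ avoids $B_G(X,900q)$, \cref{lem:bottleneck}
shows that
\begin{equation}\label{eq:bottleneck}
 P\subseteq B_G(Q,w)\quad
 \text{for every geodesic $P$ and walk $Q$ in $B_G(S,5w)$ with the same ends.}
\end{equation}
Fix a vertex $o$ of the connected graph $S^+\coloneqq G[B_G(S,w)]$, and define
the \defn{level} of a vertex of $S^+$ to be its distance from $o$ in $S^+$.

\step{Nearby vertices have similar levels}
Let $u,v\in V(S^+)$ with $d_G(u,v)\le2w+1$. Join them to vertices $u',v'$ of
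$S$ by paths of length at most $w$; these lie in $S^+$. A $u'$--$v'$ geodesic
has length at most $4w+1$, and it lies in $S^+$ by \eqref{eq:bottleneck},
applied with a $u'$--$v'$ path in $S$. So the levels of $u$ and $v$ differ by
at most $6w+1<7w$.

\step{Definition of the partition}
Call two vertices of $S^+$ equivalent if they have the same level $t$ and are
joined by a path in $S^+$ all of whose vertices have level at least $t$. No
edge joins distinct classes of the same level, and the neighbours at level
$t-1$ of a class at level $t$ are all equivalent. So the quotient of $S^+$ is a
forest, as a class of highest level on a cycle would have two neighbours below
it. Restricting the classes to $S$ gives a partition of $S$ whose quotient is a
subgraph of this forest.

\step{Bounding the diameter}
Let $x$ and $y$ be equivalent vertices of level $t$. We show that
$d_G(x,y)\le15w=135q$. This is clear if $t\le7w$, so assume that $t>7w$. Let
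$P_x$ and $P_y$ be shortest paths in $S^+$ from $x$ and $y$ to $o$, and let
$x'$ be the vertex of $P_x$ at level $t-7w$. Let $Q$ be a walk in $S^+$ that
goes from $x$ to $y$ at levels at least $t$, then along $P_y$ to $o$, and then
along $P_x$ to $x'$.

An $x$--$x'$ geodesic $P$ has length at most $7w$, so it lies in $B_G(S,5w)$.
By \eqref{eq:bottleneck}, we can assign to each vertex of $P$ a vertex of $Q$
at distance at most $w$ from it, assigning $x$ and $x'$ to themselves. Vertices
assigned to consecutive vertices of $P$ are at distance at most $2w+1$ in $G$,
so their levels differ by less than $7w$. Hence some assigned vertex $v$ has
level strictly between $t-7w$ and $t$. On $Q$, such levels occur only along
$P_y$. Therefore $d_G(x,y)\le d_G(x,v)+d_G(v,y)\le8w+7w$.
\end{proof}

\section{Proof of coarse \EP\ (There and back again)}\label{sec:final}

We now assemble the pieces. Let $g$ be the function from \cref{thm:essential},
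and set $f(k)\coloneqq g(k)+k$.

\begin{proof}[Proof of \cref{thm:qi}]
As $G$ has no $q$-fat model of $k\cdot K_3$, \cref{thm:essential} provides a
set $X$ of size at most $g(k)$ to which \cref{lem:forest} applies. Extend the
resulting partition to $V(G)$ by assigning each vertex of $B_G(X,950q)$ to a
nearest vertex of $X$. This adds $|X|$ parts, each of diameter at most $1900q$
in $G$, and deleting them from the quotient $H$ leaves a forest. By
\cref{lem:quotient}, $G$ is $2000q$-quasi-isometric to~$H$.
\end{proof}

As in \cite{ABBD}, we obtain \cref{thm:hit} from a more general statement.

\begin{theorem}\label{thm:general}
Let $k\in\N$, and let $\mathcal{C}$ be a family of nonempty finite connected
subgraphs of $G$ that includes all $q$-fat cycles. Then either $k$ members of
$\mathcal{C}$ are pairwise at distance at least $q$, or there is a set $X$ of
at most $f(k)$ vertices such that $B_G(X,1000q)$ meets every member
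of~$\mathcal{C}$.
\end{theorem}

Taking for $\mathcal{C}$ the family of all cycles gives the far-apart \EP\
theorem of \cite{DJMM}, with $\Oh(k\log k)$ balls as in \cite{CDJKMMS}. For the
proof we need a lemma of Gy\'arf\'as and Lehel~\cite{GL}, in the infinite form
observed in \cite{ABBD}. We include the standard argument.

\begin{lemma}\label{lem:helly}
Let $\mathcal{T}$ be a family of nonempty subtrees of a forest, each of finite
diameter. If no $k$ of them are pairwise disjoint, then some set of fewer than
$k$ vertices meets them all.
\end{lemma}

\begin{proof}
We use induction on $k$. We may assume that $\mathcal{T}\ne\emptyset$, so
$k\ge2$. Root each component of the forest, and call the vertex of least depth
in a subtree its \emph{top}. Each member of $\mathcal{T}$ occupies finitely
many depths, so if the tops had unbounded depth we could select infinitely many
disjoint members. Hence some $T\in\mathcal{T}$ has a top $t$ of maximum depth.
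Every member that meets $T$ contains $t$. Thus no $k-1$ of the members avoiding
$t$ are pairwise disjoint, and we add $t$ to the set obtained for them by
induction.
\end{proof}

\begin{proof}[Proof of \cref{thm:general}]
Suppose that the first outcome fails. Then \cref{thm:essential} gives a set
$X_0$ of size at most $g(k)$, and \cref{lem:forest} gives a partition of
$G-B_G(X_0,950q)$ whose quotient is a forest. For each $C\in\mathcal{C}$ with
$d_G(C,X_0)>1000q$, the set $B_G(C,q)$ avoids $B_G(X_0,950q)$ and induces a
connected graph of finite diameter. So the parts that meet it form a subtree
$T_C$ of finite diameter.

If $T_C$ and $T_{C'}$ are disjoint, then $d_G(C,C')\ge q$. By \cref{lem:helly},
some set of fewer than $k$ parts therefore meets every $T_C$. Obtain $X$ from
$X_0$ by adding one vertex from each of these parts. Every $C$ as above is then
within distance $q+135q$ of~$X$.
\end{proof}

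\begin{proof}[Proof of \cref{thm:hit}]
Let $\mathcal{C}$ consist of the finite connected subgraphs whose vertex set is
that of a $q$-fat model of $K_3$ in $G$. It includes all $q$-fat cycles, and no
$k$ of its members are pairwise at distance at least $q$. Every $q$-fat model
of $K_3$ contains the vertex set of a member of $\mathcal{C}$, because each
branch set can be shrunk to a finite connected set containing the ends of its
two branch paths. So the set $X$ from \cref{thm:general} is as required.
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Further consequences.}
Starting from \cref{thm:qi}, the authors of \cite{ABBD} go on to prove the fat
minor conjecture for disjoint unions of cycles, with additive distortion, and
to treat length spaces. Those deductions are separate from the coarse \EP\
theorem itself, and we have not attempted to shorten them. Nor have we
optimised the constants.

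\paragraph{Other coarse \EP\ problems.}
Our radius is independent of $k$ because the regular edges of a frame are never
modified, so their separation does not deteriorate as ears are added. In the
coarse Gallai theorem, by contrast, the radius obtained in \cite{DGHLM} is
exponential in $k$, and it is conjectured there that the dependence on $k$ can
be removed. It would be interesting to know whether frames with conflicts help
with this problem. It is also conjectured in \cite{ABBD} that $K_{2,3}$ has the
coarse \EP\ property. A proof along the present lines would need a replacement
for gates, which detect only cycles.

\subsection*{Statement of AI Use}
The proof and the text of this paper were produced by an AI system (Claude).

\end{document}
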